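# A sharp bound on the flux through ridges of the finite-size Lyapunov exponent in three-dimensional flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ridges of the finite-size Lyapunov exponent (FSLE) are routinely read as Lagrangian coherent structures, on the assumption that little fluid crosses them. In this paper we prove a quantitative form of that assumption. It holds in smooth three-dimensional flows with arbitrary time dependence, at finite initial and final distances $d_0$ and $d_f$, and without any hyperbolicity hypothesis.

Consider a ridge of strength $s$ on which the FSLE is smooth and particle pairs reach $d_f$ at a rate bounded away from zero. Its root-mean-square flux per unit area is at most a multiple of $s^{-1/2}$, plus an explicit term due to the rotation of the ridge. The prefactor depends on the distortion of the flow map, which we show is controlled by the stopping rule of the FSLE itself. When all directions are sampled and $d_f$ is small enough, the prefactor is $O((d_f/d_0)^{\varepsilon})$ for any prescribed $\varepsilon>0$. For finite-time exponents with integration time $T$, the same method gives the law $(sT)^{-1/2}$.

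In the Burgers vortex layer the FSLE bound is attained up to a constant factor. The exponent $1/2$ is therefore optimal, and the flux is not in general inversely proportional to the ridge strength.

## 1. Introduction

Transport in a turbulent flow is conveniently described through a small number of moving surfaces, the Lagrangian coherent structures (LCS), which fluid does not cross and along which tracers are drawn out [1]. A common way of locating them is to compute the finite-size Lyapunov exponent (FSLE) [2, 3] and take its ridges [4, 5].

Bettencourt, López and Hernández-García [6] applied this method in three dimensions (3d), to a turbulent channel and to an ocean model. They extracted the height ridges whose strength exceeds a threshold, and assumed that these are almost material. They supported the assumption by measuring that the FSLE pattern in the channel travels at nearly the mean flow speed. They also pointed out that a rigorous link between FSLE and LCS was missing, and that the threshold is hard to choose.

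For the finite-time Lyapunov exponent (FTLE), Shadden, Lekien and Marsden [7, 8] wrote the flux through a ridge as a rotation term, divided by the ridge strength, plus a remainder claimed to be $O(1/T)$. Haller [9] showed that the remainder can stay of order one as the integration time $T$ grows, and gave a corrected pointwise formula. For the FSLE, the closest result is that of Karrasch and Haller [10]. Working through the limit $d_0\to0$ at fixed $r=d_f/d_0$, they proved that certain FSLE ridges signal nearby FTLE ridges. They also showed that the FSLE has jumps and can have spurious ridges. Their theorem does not estimate the flux, and the comparison in [11] is numerical. We know of no earlier a priori bound on the flux through an FSLE ridge.

In this paper we obtain such a bound. For a ridge of strength at least $s_0$, followed for at least one strain time, it has the form

$$
\text{root-mean-square flux per unit area}\ \le\ \frac{C\,r^{\varepsilon}}{\sqrt{s_0}}+\frac{\Gamma}{s_0}.
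$$

Here $\Gamma$ bounds the slope of the field along the ridge times the turning rate of the ridge relative to the fluid. The hypotheses are given in Theorems 1 and 2. The key observation is that the strength times the *square* of the slip velocity is governed by the second derivative of the field along fluid trajectories. That derivative has a lower bound which involves no spatial derivative of the Lyapunov field.

Two classical ideas enter the proof. Lemma 1 is a version of the second-order envelope formula for a moving maximum. Lemma 3 adapts Yomdin's principle that smoothness limits the complexity of a map on a set that stays small [12]; see [13] for the use of interpolation inequalities in that theory.

Section 2 defines the FSLE, its ridges and their flux. Section 3 proves the bounds for a general 3d flow, and Section 4 shows that they are sharp. Section 5 treats the quasi-3d FSLE used for the ocean, and Section 6 gives the conclusions. The work is entirely analytical.

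## 2. Methods

### 2.1. Finite-size Lyapunov exponents

Let $u(x,t)$ be a smooth velocity field with flow map $F_t^\sigma$. We write $A=\nabla u$, $S=(A+A^{\mathrm T})/2$, and $\mathcal D=\partial_t+u\cdot\nabla$ for the material derivative. Norms of derivatives are operator norms.

Fix $0<d_0<d_f$, put $r=d_f/d_0$, and choose a *stencil*, that is, a nonempty compact subset of the sphere $|b|=d_0$. The *grid stencil* consists of the six nearest neighbours on a cubic grid, in the manner of [6]. The *spherical stencil* is the whole sphere, as in [10].

Let $\theta(x,t)$ be the first time $\sigma>t$ at which

$$Z=F_t^\sigma(x+b)-F_t^\sigma(x)$$

has length $d_f$ for some $b$ in the stencil. We call such a $b$ an *exit neighbour*. The FSLE is

$$
\lambda(x,t)=\frac{\log r}{\tau},\qquad \tau=\theta-t, \tag{1}
$$

with $\lambda=0$ if $d_f$ is never reached. The backward FSLE is the FSLE of the time-reversed flow, so all results apply to it as well.

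An exit neighbour has an *exit rate* $\gamma_b$ and a *distortion* $N_b$:

$$
\gamma_b=\partial_\sigma\log|Z|\,\Big|_{\sigma=\theta},\qquad
N_b=\max\left\{1,\ \frac{d_0|\nabla F_t^\theta|}{d_f},\ \left(\frac{d_0^2|\nabla^2F_t^\theta|}{d_f}\right)^{1/2}\right\}, \tag{2}
$$

where the derivatives of $F_t^\theta$ are taken at $x+b$. For $\gamma>0$, we call $(x,t)$ a *$(\gamma,N)$-regular point* if

- $\lambda$ is positive and of class $C^2$ near $(x,t)$, and
- some exit neighbour has $\gamma_b\ge\gamma$ and $N_b\le N$.

The condition $\gamma_b>0$ is the finite-size version of the non-degeneracy condition of [10]. Its failure is what produces the jumps described there.

### 2.2. Lagrangian coherent structures

Let $f(x,t)$ be a $C^2$ field with gradient $g$ and Hessian $H$. We consider ridges that are smoothly moving surfaces $\Sigma(t)$, with unit normal $n$, carrying a smooth transverse unit vector $\ell$ such that

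$$
\ell\cdot g=0,\qquad s:=-\ell\cdot H\ell>0. \tag{3}
$$

For the height ridges [14] extracted in [6], $\ell$ is the eigenvector of the lowest eigenvalue $\alpha_3$ of $H$. Then $s=|\alpha_3|$ is exactly the strength thresholded there. For the ridges of [7, 8, 10], $\ell=n$.

Let $w$ be the normal velocity of $\Sigma(t)$ relative to the fluid. This is, up to sign, the flux per unit area. Set $\omega=w/(\ell\cdot n)$, so that $|w|\le|\omega|$. A marker that moves according to

$$
\dot X=u(X,t)+\omega\,\ell \tag{4}
$$

stays on the ridge. We call a $C^1$ pair $(X(t),\ell(t))$ that satisfies (3) and (4) on a time interval $I=[t_0,t_1]$ a *crest path*. Dots denote derivatives along it. We define

$$
R=\frac{g\cdot(\dot\ell-A\ell)}{s},\qquad
\|\phi\|=\left(\int_I s\,\phi^2\,dt\right)^{1/2}. \tag{5}
$$

The quantity $R$ has the form of the rotation term of [7, 8]. It vanishes if the crest is level ($g=0$), and also if $\ell$ turns like a material line element.

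**Lemma 1.** *Let $q=\mathcal Df$. Along any crest path,*

$$
s\,\omega\,(\omega-R)=\dot q-\mathcal D^2f. \tag{6}
$$

*Consequently, if $|\mathcal Df|\le Q_1$ and $\mathcal D^2f\ge-Q_2$ on the path, with $Q_1,Q_2\ge0$, then*

$$
\|\omega\|\le\|R\|+\big(2Q_1+Q_2|I|\big)^{1/2}. \tag{7}
$$

*Proof.* Since $\nabla q=\mathcal Dg+A^{\mathrm T}g$, equation (4) gives $\dot g=\nabla q-A^{\mathrm T}g+\omega H\ell$. Differentiating $\ell\cdot g=0$ along the path, we find

$$
s(\omega-R)=\ell\cdot\nabla q. \tag{8}
$$

Equation (4) also gives $\dot q=\mathcal D^2f+\omega\,\ell\cdot\nabla q$. Multiplying (8) by $\omega$ therefore proves (6).

Put $B=2Q_1+Q_2|I|$. Integration of (6) and the Cauchy–Schwarz inequality give $\|\omega\|^2\le\|\omega\|\,\|R\|+B$. This is impossible if $\|\omega\|>\|R\|+\sqrt B$. ∎

The obstacle to a pointwise estimate is the term $\ell\cdot\nabla q$ in (8), which can be very large near a sharp ridge. It does not appear in (7). The term $R$ is present even for a conserved tracer, for which (8) reads $\omega=R$.

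## 3. General three-dimensional flow

### 3.1. Velocity field

The fluid fills $\mathbb R^3$, or a closed convex region that the flow preserves, such as a channel. In the second case we consider points farther than $d_0$ from the walls. With $a=\mathcal Du$ the acceleration, we assume

$$
|\nabla u|\le L,\qquad |\nabla a|\le L^2,\qquad U_m:=\sup|\nabla^mu|<\infty\quad(m\ge2) \tag{9}
$$

over all times used in the computation. The $U_m$ are needed only for the distortion estimate. No equation of motion is assumed. Separations grow at rate at most $L$, so $\lambda\le L$ and $\gamma_b\le L$.

### 3.2. Results

#### 3.2.1. The 3d FSLE field

We first bound the variation of the FSLE along trajectories.

**Lemma 2.** *For any stencil, at a $(\gamma,N)$-regular point, and with $K=NL/\gamma$,*

$$
|\mathcal D\lambda|\le\frac{2KL^2}{\log r},\qquad
\mathcal D^2\lambda\ge-\frac{7K^3L^3}{\log r}. \tag{10}
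$$

*Proof.* Note that $1\le N\le K$ and $L/\gamma\le K$. Let $b$ be the exit neighbour in the definition of regularity, and let $x(\sigma)=F_t^\sigma(x)$.

For $\eta$ near $t$, release a particle at time $\eta$ from $x(\eta)+b$. Its position at time $t$ is $x+c(\eta)$, where

$$F_t^\eta\big(x+c(\eta)\big)=x(\eta)+b,\qquad c(t)=b.$$

Differentiate this identity twice at $\eta=t$, where $\nabla F_t^\eta$ is the identity and $\nabla^2F_t^\eta=0$. The result is

$$c'=u(x,t)-u(x+b,t),\qquad c''=a(x,t)-a(x+b,t)-2A(x+b,t)\,c'.$$

Hence $|c'|\le Ld_0$ and $|c''|\le3L^2d_0$.

The separation of this particle from the central one is $Z(\eta,\sigma)=F_t^\sigma(x+c(\eta))-x(\sigma)$. We estimate its derivatives at $(\eta,\sigma)=(t,\theta)$. There $Z_\eta=\nabla F\,c'$ and $Z_{\eta\eta}=\nabla^2F[c',c']+\nabla F\,c''$, with $F=F_t^\theta$. Also $Z_{\eta\sigma}=AZ_\eta$, while $Z_\sigma$ and $Z_{\sigma\sigma}$ are the differences of $u$ and of $a$ across the pair. By (2) and (9),

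$$
\begin{gathered}
|Z_\eta|\le NLd_f,\qquad |Z_{\eta\eta}|\le4N^2L^2d_f,\qquad |Z_{\eta\sigma}|\le NL^2d_f,\\
|Z_\sigma|\le Ld_f,\qquad |Z_{\sigma\sigma}|\le L^2d_f.
\end{gathered}\tag{11}
$$

Since $Z\cdot Z_\sigma=\gamma_bd_f^2>0$, the implicit function theorem gives a smooth function $\vartheta(\eta)$ with $\vartheta(t)=\theta$ and $|Z(\eta,\vartheta(\eta))|^2=d_f^2$. Put $p=\vartheta'(t)$. One differentiation gives $\gamma_bd_f^2\,p=-Z\cdot Z_\eta$, so $|p|\le K$. A second gives

$$
\begin{aligned}
\gamma_bd_f^2\,\vartheta''(t)&=-|Z_\eta+pZ_\sigma|^2-Z\cdot\big(Z_{\eta\eta}+2pZ_{\eta\sigma}+p^2Z_{\sigma\sigma}\big)\\
&\le(4N^2+2KN+K^2)L^2d_f^2.
\end{aligned}\tag{12}
$$

Thus $\vartheta''(t)\le7K^2L^2/\gamma\le7K^3L$.

Because $\theta$ is the *first* exit time over the stencil, $\theta(x(\eta),\eta)\le\vartheta(\eta)$. Therefore

$$\lambda(x(\eta),\eta)\ \ge\ \psi(\eta):=\frac{\log r}{\vartheta(\eta)-\eta},$$

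with equality at $\eta=t$. It follows that $\mathcal D\lambda=\psi'(t)$ and $\mathcal D^2\lambda\ge\psi''(t)$. Finally,

$$\psi'(t)=-\frac{\lambda^2}{\log r}(p-1),\qquad
\psi''(t)=-\frac{\lambda^2}{\log r}\left(\vartheta''(t)-\frac{2(p-1)^2}{\tau}\right).$$

Together with $\lambda\le L$, these give (10). ∎

Only a one-sided bound on $\mathcal D^2\lambda$ is needed. This is why no condition on the uniqueness or non-degeneracy of the optimal direction $b$ appears.

It remains to control $N$. Gronwall's inequality alone allows it to be a large power of $r$, since the flow could fold the initial ball and then stretch the folds. The stopping rule excludes this.

**Lemma 3.** *For each integer $k\ge3$ there are constants $C_k$, depending only on $k$, and $\Delta_k>0$, depending only on $k,L,U_2,\dots,U_k$, with the following property. Suppose that $\lambda(x,t)>0$, that $\kappa\ge1$ satisfies $\kappa d_f\le\Delta_k$, and that*

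$$
|F_t^\sigma(y)-F_t^\sigma(x)|\le\kappa d_f\quad\text{for all }|y-x|\le d_0,\ \ t\le\sigma\le\theta. \tag{13}
$$

*Then every exit neighbour satisfies*

$$
N_b\le C_k\,\kappa\,r^{2L/(k\lambda)}. \tag{14}
$$

*For the spherical stencil, (13) always holds with $\kappa=1$.*

*Proof.* Put $\Delta=\kappa d_f$ and, on the closed unit ball, define

$$\Phi_\sigma(y)=\frac{F_t^\sigma(x+d_0y)-x(\sigma)}{\Delta}.$$

Then $|\Phi_\sigma|\le1$ for $t\le\sigma\le\theta$. Moreover $\partial_\sigma\Phi=v(\Phi,\sigma)$, where

$$v(z,\sigma)=\frac{u(x(\sigma)+\Delta z,\sigma)-u(x(\sigma),\sigma)}{\Delta}.$$

This field satisfies $|\nabla v|\le L$ and $|\nabla^mv|\le U_m\Delta^{m-1}$.

We use the interpolation inequality for supremum norms on the ball [15]. For $1\le j\le k$, with a constant depending only on $k$,

$$|\nabla^j\Phi|_\infty\le \text{const}\,\Big(|\Phi|_\infty^{1-j/k}\,|\nabla^k\Phi|_\infty^{j/k}+|\Phi|_\infty\Big).$$

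With $M(\sigma)=\max\{1,|\nabla^k\Phi_\sigma|_\infty\}$, it gives

$$
|\nabla^j\Phi_\sigma|_\infty\le C_kM(\sigma)^{j/k},\qquad C_k\ge1. \tag{15}
$$

By the chain rule, $\partial_\sigma\nabla^k\Phi$ equals $\nabla v\,\nabla^k\Phi$ plus a number of terms, depending only on $k$, of the form

$$\nabla^mv\,[\nabla^{j_1}\Phi,\dots,\nabla^{j_m}\Phi],\qquad 2\le m\le k,\quad j_1+\dots+j_m=k.$$

By (15), each of these is at most $C_k^mU_m\Delta^{m-1}M$, which is linear in $M$. Choose $\Delta_k$ so small that their sum is at most $LM$ whenever $\Delta\le\Delta_k$.

Since $\nabla^k\Phi_t=0$, we obtain $M(\sigma)\le1+2L\int_t^\sigma M$. Gronwall's inequality gives $M(\theta)\le e^{2L\tau}=r^{2L/\lambda}$. Now $d_0^j|\nabla^jF_t^\theta|/d_f=\kappa|\nabla^j\Phi_\theta|$, so (15) with $j=1,2$ yields (14).

For the spherical stencil, (13) holds with $\kappa=1$ on $|y-x|=d_0$ by the definition of $\theta$. The map $F_t^\sigma$ is open, so $|F_t^\sigma(y)-F_t^\sigma(x)|$ has no maximum inside the ball. Hence (13) holds on the whole ball. ∎

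For the grid stencil, (13) says that the six neighbours do not miss a much larger separation occurring between them. It holds with $\kappa=\sqrt3$ when the flow map is affine. In general it can be checked by a spherical FSLE computation with final distance $\kappa d_f$.

#### 3.2.2. Propagation velocity

We can now bound the velocity of a ridge relative to the fluid. Along a crest path, write

$$\omega_{\rm rms}=\Big(\frac1{|I|}\int_I\omega^2dt\Big)^{1/2},\qquad \Gamma=\sup_I|g\cdot(\dot\ell-A\ell)|.$$

**Theorem 1.** *Assume (9), and take any stencil and any $0<d_0<d_f$. Along every crest path of $\lambda$ that consists of $(\gamma,N)$-regular points,*

$$
\|\omega\|\le\|R\|+\left[\frac{7K^3L^2\,(1+L|I|)}{\log r}\right]^{1/2},\qquad K=\frac{NL}{\gamma}. \tag{16}
$$

*In particular, if the strength is at least $s_0$ along the path, then*

$$
\omega_{\rm rms}\le\frac{\Gamma}{s_0}+\left[\frac{7K^3L^2\,(L+|I|^{-1})}{s_0\log r}\right]^{1/2}. \tag{17}
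$$

*Proof.* Insert (10) in (7) and use $4K\le7K^3$. For (17), use $\|\omega\|^2\ge s_0|I|\,\omega_{\rm rms}^2$ and $\|R\|^2\le|I|\,\Gamma^2/s_0$. ∎

Lemma 3 removes the hypothesis on the distortion.

**Theorem 2.** *Assume (9), and fix $\varepsilon,\lambda_0,\gamma>0$. There are constants $C$ and $d_*>0$, independent of $d_0$ and $d_f$, such that the following holds for the spherical stencil whenever $2d_0\le d_f\le d_*$.*

*Consider a crest path near which $\lambda$ is $C^2$. Suppose that at each of its points $\lambda\ge\lambda_0$, $s\ge s_0$, and some exit neighbour has $\gamma_b\ge\gamma$. Then*

$$
\omega_{\rm rms}\le\frac{\Gamma}{s_0}+C\,r^{\varepsilon}\left(\frac{L+|I|^{-1}}{s_0}\right)^{1/2}. \tag{18}
$$

*The same holds for any other stencil, with $C\kappa^{3/2}$ in place of $C$, if (13) is satisfied along the path with $\kappa\ge1$ and $\kappa d_f\le d_*$.*

*Proof.* Take $k\ge\max\{3,\,3L/(\varepsilon\lambda_0)\}$ and $d_*=\Delta_k$. By (14), the path consists of $(\gamma,N)$-regular points with $N^{3/2}\le(C_k\kappa)^{3/2}r^{\varepsilon}$. Apply (17), using $\log r\ge\log2$. ∎

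The final distance stays fixed here while $d_0$ may tend to zero, so the result is not restricted to the infinitesimal limit. A strength of $r^\delta$ with $\delta>2\varepsilon$ already makes the last term of (18) vanish as $r\to\infty$.

Inequality (17) also gives a criterion for the extraction threshold. The root-mean-square flux is at most a tolerance $\omega_0$ as soon as

$$
s_0\ge\max\left\{\frac{2\Gamma}{\omega_0},\ \frac{28K^3L^2(L+|I|^{-1})}{\omega_0^2\log r}\right\}.
$$

#### 3.2.3. The 3d LCS

The flux bound places the ridge near an exactly material surface. Let $y(t)$ be the fluid particle that starts at $X(t_0)$. By (4), $|X-y|$ grows at rate at most $L|X-y|+|\omega|$. Therefore

$$
|X(t)-y(t)|\le e^{L|I|}\,|I|\,\omega_{\rm rms},\qquad t\in I. \tag{19}
$$

A ridge patch traced by crest paths satisfying (17) or (18) thus stays within the corresponding distance of the material surface advected from its initial position.

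For ridges with $\ell=n$, the turning rate can be eliminated by integrating over the surface. Let $h=\operatorname{div}_\Sigma n$ be twice the mean curvature, and let $\operatorname{tr}_\Sigma H$ be the tangential trace of the Hessian. On the edge $\partial\Sigma$, let $\nu$ be the outward conormal and $v_e$ the velocity of the edge along $\nu$ relative to the fluid.

**Theorem 3.** *Let $\Sigma(t)$, $t\in I$, be a compact ridge of $f$ with $\ell=n$. Suppose that $\operatorname{tr}_\Sigma H\le s$, $|\mathcal Df|\le Q_1$ and $\mathcal D^2f\ge-Q_2$ on $\Sigma$, and that $g\cdot\nu\ge0$ on $\partial\Sigma$. Then*

$$
\int_I\!\int_\Sigma s\,w^2\le4Q_1\mathcal A+4\int_I\!\int_\Sigma\left[Q_2+2LQ_1+\frac{(Q_1|h|+2L|g|)^2}{s}\right], \tag{20}
$$

*where $\mathcal A=|\Sigma(t_0)|+|\Sigma(t_1)|+\int_I\int_{\partial\Sigma}|v_e|$ and $|\Sigma|$ denotes area.*

For the FSLE, $Q_1$ and $Q_2$ are given by (10). The edge condition holds for closed ridges. It also holds for the ridges of [10], whose boundaries are invariant under the gradient flow.

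*Proof.* The markers have velocity $u+wn$, so $\dot n$ is the tangential part of $-A^{\mathrm T}n-\nabla_\Sigma w$. Since $g$ is tangent to $\Sigma$, we get $sR=-g\cdot\nabla_\Sigma w-2\,n\cdot Sg$. Identity (6) becomes

$$sw^2+\tfrac12\,g\cdot\nabla_\Sigma(w^2)=\dot q-\mathcal D^2f-2w\,n\cdot Sg.$$

We integrate this over $\Sigma$. Because $\operatorname{div}_\Sigma g=\operatorname{tr}_\Sigma H$, the left side gives

$$\int_\Sigma\big(s-\tfrac12\operatorname{tr}_\Sigma H\big)w^2+\tfrac12\int_{\partial\Sigma}w^2\,g\cdot\nu\ \ge\ \tfrac12\int_\Sigma sw^2.$$

On the right side, the surface transport theorem gives

$$\int_\Sigma\dot q=\frac{d}{dt}\int_\Sigma q-\int_\Sigma q\,(\operatorname{div}_\Sigma u+wh)-\int_{\partial\Sigma}q\,v_e.$$

Now use $|\operatorname{div}_\Sigma u|\le2L$ and

$$|w|\,(Q_1|h|+2L|g|)\le\tfrac14sw^2+\frac{(Q_1|h|+2L|g|)^2}{s}.$$

Integration over $I$ yields (20). ∎

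#### 3.2.4. Comparison with finite-time exponents

The same method gives a valid replacement for the estimate of [7, 8]. Let $\Lambda(x,t)=T^{-1}\log|\nabla F_t^{t+T}(x)|$ be the FTLE.

**Theorem 4.** *Assume (9). Along every crest path of $\Lambda$ near which $\Lambda$ is $C^2$,*

$$
\|\omega\|\le\|R\|+2\left[\frac{L(1+L|I|)}{T}\right]^{1/2}. \tag{21}
$$

*Theorem 3 applies to $\Lambda$ with $Q_1=2L/T$ and $Q_2=4L^2/T$.*

*Proof.* Let $e$ be a unit vector that is maximally stretched by $\nabla F_t^{t+T}(x)$. Put $\zeta(\sigma)=\nabla F_t^\sigma(x)e$ and $m=\log|\zeta|$. Then $\zeta'=A\zeta$ and $\zeta''=(\nabla a)\zeta$. Hence $|m'|\le L$, and

$$m''=\frac{|\zeta'|^2+\zeta\cdot\zeta''}{|\zeta|^2}-\frac{2(\zeta\cdot\zeta')^2}{|\zeta|^4}$$

satisfies $|m''|\le2L^2$.

Along the trajectory, $\Lambda(x(\eta),\eta)\ge[m(\eta+T)-m(\eta)]/T$, with equality at $\eta=t$. Thus $|\mathcal D\Lambda|\le2L/T$ and $\mathcal D^2\Lambda\ge-4L^2/T$. Apply Lemma 1. ∎

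This is consistent with the counterexample in [9]. By (21), a ridge with $R=0$ can sustain a flux of order one only if its mean strength is $O(1/T)$.

## 4. Burgers vortex layer

### 4.1. Velocity field

To test sharpness we use the incompressible flows

$$
u=\big(x_1,\,-x_2,\,x_1G'(x_1)\big). \tag{22}
$$

With $E=e^{\sigma-t}$, their flow map is

$$
F_t^\sigma(x)=\big(Ex_1,\ x_2/E,\ x_3+G(Ex_1)-G(x_1)\big). \tag{23}
$$

Our main choice is

$$G'(z)=\int_0^1e^{-z^2y^2/2}\,dy,\qquad G(0)=0.$$

Then $-u$ is the Burgers vortex layer [16], a steady solution of the Navier–Stokes equations with unit viscosity. The FSLE of (22) is the backward FSLE of that layer. The function $G'$ is even, $0<G'\le1$, and $G''(z)<0$ for $z>0$. Assumption (9) holds with $L=2$.

### 4.2. Results

**Theorem 5.** *Fix any $d_f>0$, and use the grid or the spherical stencil. For all small $d_0$, the FSLE of this flow has a plane ridge with $R=0$. Its points are $(\gamma,N)$-regular, with $\gamma$ and $N$ independent of $d_0$. As $d_0\to0$, for some constant $c_0>0$,*

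$$
w=\omega\sim\frac{d_0}{2},\qquad s\sim\frac{c_0}{d_0^2\log r},\qquad s\,w^2\sim\frac{c_0}{4\log r}. \tag{24}
$$

*Proof.* Put $x_1=d_0\xi$, $b=d_0\beta$ and $\rho=d_0E$. By (23), the separation has components

$$
\begin{aligned}
Z_1&=\rho\beta_1,\qquad Z_2=d_0^2\beta_2/\rho,\\
Z_3&=G(\rho(\xi+\beta_1))-G(\rho\xi)+d_0\beta_3-G(d_0(\xi+\beta_1))+G(d_0\xi).
\end{aligned}
$$

For $\rho\ge d_0$ we have $|Z|\le5\rho$, and $|Z|\ge\rho$ when $\beta=(1,0,0)$. So the exit occurs with $\rho\in[d_f/5,d_f]$. On that range $Z$ is smooth in all variables, including at $d_0=0$, where

$$|Z|^2=\rho^2\beta_1^2+\Big(\int_{\rho\xi}^{\rho(\xi+\beta_1)}G'\Big)^2.$$

Take $d_0=0$ and $\xi=-1/2$. Among intervals of length at most $\rho$, the integral of $G'$ is largest only on $[-\rho/2,\rho/2]$. Hence $\beta=(1,0,0)$ is the unique maximizer of $|Z|^2$. It is non-degenerate on the sphere, since $\partial_{\beta_1}|Z|^2>0$ there.

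By compactness and the implicit function theorem, the maximum $P(\xi,\rho,d_0)$ of $|Z|^2$ over the stencil is smooth for $(\xi,d_0)$ near $(-1/2,0)$. At $d_0=0$ it equals $\rho^2+J^2$, where $J=G(\rho(\xi+1))-G(\rho\xi)$. At $\xi=-1/2$,

$$J=2G(\rho/2)>0,\qquad J_\xi=0,\qquad J_{\xi\xi}=2\rho^2G''(\rho/2)<0,\qquad P_\rho>0.$$

The equation $P=d_f^2$ thus defines a unique smooth exit value $\rho(\xi,d_0)$. At $(-1/2,0)$ this value lies in $[d_f/\sqrt2,\,d_f)$, and it satisfies $\rho_\xi=0$ and $\rho_{\xi\xi}=-P_{\xi\xi}/P_\rho>0$. For small $d_0$, the function $\rho(\cdot,d_0)$ therefore has a non-degenerate minimum at $\xi_*=-1/2+O(d_0)$.

The field $\lambda=\log r/\log(\rho/d_0)$ depends only on $x_1$. So the fixed plane $x_1=d_0\xi_*$ is a ridge, with $\ell=n=(1,0,0)$, $g=0$ and

$$w=-u_1=-d_0\xi_*,\qquad s=\frac{\log r}{\tau^2}\,\frac{\rho_{\xi\xi}}{\rho\,d_0^2}.$$

Since $\tau/\log r\to1$, this proves (24).

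The exit rate $\rho P_\rho/(2d_f^2)$ has a positive limit. Finally, (23) gives $|\nabla F|=O(E)$ and $|\nabla^2F|=O(E^2)$, with $d_0E\le d_f$. Hence $N_b$ is bounded. ∎

For $|I|\ge1$, both sides of (16) are of order $(|I|/\log r)^{1/2}$ on this ridge. Theorem 1 is therefore sharp up to a constant factor, including its logarithm. Since $\lambda\to1$ and $d_f$ is arbitrary, the example also satisfies the hypotheses of Theorem 2. It shows that $s_0^{-1/2}$ in (18) cannot be replaced by $s_0^{-\alpha}$ with $2\alpha>1+\varepsilon$. In particular, $w\,s\,\tau\to\infty$. The inverse proportionality to strength and integration time, quoted in [6] for the FTLE, thus does not carry over to the FSLE.

Theorem 4 is sharp as well. In (22), take $G'(z)=e^{-(z-1)^2}$, and put $E=e^T$ and $\xi=Ex_1$. By (23), the matrix $E^{-1}\nabla F$ is smooth in $(\xi,E^{-1})$. At $E^{-1}=0$ it has the simple largest singular value $(1+G'(\xi)^2)^{1/2}$. Therefore

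$$\Lambda=1+\frac{\log(1+G'(\xi)^2)}{2T}+O\Big(\frac1{TE}\Big)$$

in $C^2$ near $\xi=1$. There is a fixed plane ridge at $\xi=1+O(E^{-1})$, with $R=0$, $s\sim E^2/T$ and $|w|\sim E^{-1}$. Hence $sw^2\sim1/T$, which is the order allowed by (21).

## 5. Oceanic flow

For ocean data, [6, 17] use a quasi-3d FSLE. Particles follow the full 3d velocity, but the stencil is horizontal and only the horizontal separation $\Pi Z$ is compared with $d_f$. We define the exit rate as $\gamma_b=\partial_\sigma\log|\Pi Z|$ and keep the definition of $N_b$.

**Proposition 6.** *Suppose that the exit neighbours in the definition of regularity satisfy $|Z|\le\mu d_f$ at the exit time, with $\mu\ge1$. Then Lemma 2 and Theorem 1 hold for the quasi-3d FSLE with $K=\mu NL/\gamma$.*

*Proof.* We still have $\lambda\le L$, because $|\Pi Z|\le|Z|$. Now $\gamma\le\mu L$, so again $N\le K$ and $L/\gamma\le K$.

Repeat the proof of Lemma 2 with $\Pi Z$ in place of $Z$. In (11), only the bounds on $Z_\sigma$ and $Z_{\sigma\sigma}$ change, each by a factor $\mu$. We get $|p|\le NL/\gamma=K/\mu$. The bracket in (12) is then at most $4N^2+2KN+K^2/\mu\le7K^2$, and the rest of the proof is unchanged. ∎

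If vertical separations at exit do not exceed horizontal ones, we may take $\mu=\sqrt2$. Under condition (13) we may take $\mu=\kappa$, and the proof of (14) applies without change. The quasi-3d ridges then obey the same square-root law as the fully 3d ones.

## 6. Conclusions

We have shown in what sense FSLE ridges in unsteady 3d flows are almost material. Apart from the rotation term, a regular ridge of strength $s$ slips through the fluid at a root-mean-square speed of order at most $s^{-1/2}$. The prefactor is explicit, and for small $d_f$ the stopping rule keeps it below a small power of $d_f/d_0$. The exponent is attained in an exact Navier–Stokes flow. This turns the working assumption of [6] into a theorem under stated conditions, and relates the extraction threshold to a flux tolerance. The same argument gives a sharp mean-square flux bound for FTLE ridges.

The results have definite limits. They bound time averages over intervals on which a ridge evolves smoothly, and say nothing about its displacement at a jump of the FSLE. They establish that a ridge is nearly material, but not that it is normally attracting or repelling. Theorem 2 requires a small final distance. For the large values of $d_f$ used in [6], one must use Theorem 1 and evaluate $N$ and $\gamma$ from the data, which we have not done. We do not know whether the factor $r^\varepsilon$ in Theorem 2 can be removed.
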